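\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{dfn}{\medskip\refstepcounter{thm}
\noindent{\bf Definition \thethm\ }}{\medskip}
\newenvironment{proof}{\medskip\noindent{\it Proof.\ }}
{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathcal D_\Sigma}
\def\d{{\rm d}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\supp{\mathop{\rm supp}}
\def\vol{{\rm vol}}
\def\Si{\Sigma}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}
\def\Up{\Upsilon}
\def\La{\Lambda}
\def\ep{\epsilon}
\def\de{\delta}
\def\na{\nabla}
\def\ls{\lesssim}
\def\nm#1{\Vert #1\Vert}
\def\an#1{\langle #1\rangle}
\begin{document}
\title{A short proof of regularity for special Lagrangian\\
submanifolds with isolated conical singularities}
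\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{s1}

{\it Special Lagrangian $m$-folds (SL $m$-folds)} are the
submanifolds of an {\it almost Calabi--Yau $m$-fold\/} calibrated
by the real part of its holomorphic volume form. Their simplest
singular points are the {\it conical singularities} studied by
Joyce \cite{Joyc}, where the $m$-fold converges in $C^1$, at a
polynomial rate, to an SL cone $C$ with smooth link $\Si$. This
paper gives a short proof of both of the main regularity theorems
of \cite{Joyc}, with the same hypotheses and conclusions.
\begin{itemize}
\item[(A)] At a conical singularity the convergence holds with all
derivatives, and at every rate allowed by the spectrum of $\Si$.
This is \cite[Th.s 5.1 \& 5.5]{Joyc}, and Theorem \ref{thmA} below.
\item[(B)] If an SL integral current has a {\it Jacobi integrable}
tangent cone of multiplicity one at a point, then it has a conical
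singularity there. This is \cite[Th.~6.8]{Joyc}, and Theorem
\ref{thmB} below.
\end{itemize}

Joyce proves (A) using a Lagrangian neighbourhood theorem, the
estimates of Ivanov \cite{Ivan}, and the Fredholm theory of Lockhart
and McOwen \cite{LoMc}. For (B) he quotes Simon's uniqueness theorem
for tangent cones \cite{Simo1}, and then indicates how to modify the
proof of a theorem of Adams and Simon \cite{AdSi}. A modification is
needed because that theorem asks for all Jacobi fields of the minimal
submanifold $\Si$ to be integrable, not just the special Lagrangian
ones. The same is asked by Allard and Almgren \cite{AlAl} (see also
\cite{Alla2}), and in the polynomial case of the epiperimetric
inequality of Engelstein, Spolaor and Velichkov \cite{ESV}. Among
later work in the calibrated setting, Imagi \cite{Imag} adapts
Simon's method to long annuli, while Collins and Li \cite{CoLi} and
Li \cite{Li} prove uniqueness for some SL tangent cones with
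singular links. Chen and Lien \cite{ChLi} show by example that (B)
fails without integrability.

Our proof uses the fact that the SL equations are of {\it first
order}. Write the $m$-fold as a normal graph $u$ over $C$, and put
$t=-\log r$. Then $u$ approximately solves $\dot u+Pu=0$, for a
symmetric operator $P$ on $\Si$ whose kernel consists exactly of the
special Lagrangian Jacobi fields. Subtract from $u(t)$ a nearby cone,
leaving a remainder $w$ orthogonal to this kernel. A few lines of
calculation at fixed $t$ show that $\an{Pw,w}$ decreases at rate
nearly $2\nm{Pw}^2$, up to a small error. Integrating this one
inequality over a half-line gives all the rates in (A). Integrating
it over a finite interval shows that the graph cannot drift away
from $C$, which gives (B).

From Geometric Measure Theory we quote only the existence of tangent
cones and Allard's regularity theorem, each a statement about one
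scale at a time. Otherwise we use the analytic implicit function
theorem, Sobolev and interpolation inequalities, and linear elliptic
theory on the compact manifold $\Si$. We need no weighted spaces,
no three-annulus lemma, no construction of competitors, and neither
Simon's theorem nor the \L ojasiewicz inequality for analytic
functions.

Several of the ideas are borrowed. Differential inequalities for
equations of the form $\dot u+Pu\approx 0$ are a standard route to
exponential decay of pseudoholomorphic curves and instantons; see
\cite{HWZ,MMR,RoSa}, and \cite{OhWa} for a discussion of the
Morse--Bott case. The linearization in \S\ref{s32} is McLean's
\cite{McLe}, which was written out on cones in \cite{FHY}. Lemma
\ref{cones} is the argument of Adams and Simon \cite{AdSi},
reproduced in \cite{ESV}, applied to the SL equations. The
integration in Proposition \ref{drift} is the simplest case of
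\L ojasiewicz's length estimate, which Simon \cite{Simo1} brought
into this subject. Our contribution is to put these together for
the first order system, where they suffice for both theorems.

Section \ref{s2} recalls the definitions, and \S\ref{s3} studies
graphs over an SL cone. The differential inequality and (A) are
proved in \S\ref{s4}, and (B) in \S\ref{s5}. We do not discuss the
auxiliary Fredholm, Hodge and neighbourhood theorems of \cite{Joyc},
or its results on Asymptotically Conical SL $m$-folds. As there,
$m>2$ and all submanifolds are embedded.

\section{Special Lagrangian geometry}
\label{s2}

We take our definitions from Harvey and Lawson \cite{HaLa} and
Joyce \cite[\S 3, \S 6]{Joyc}.

\subsection{SL $m$-folds, currents and cones}
\label{s21}

Write $g',J,\om'$ for the standard metric, complex structure and
K\"ahler form of $\C^m$, so that $\om'=g'(J\cdot,\cdot)$, and put
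$\Om'=\d z_1\wedge\cdots\wedge\d z_m$.

\begin{dfn}
An {\it almost Calabi--Yau $m$-fold\/} is a compact K\"ahler
$m$-fold $M$, with metric $g$ and K\"ahler form $\om$, carrying a
nowhere zero holomorphic $(m,0)$-form $\Om$. There is a unique
smooth $\psi:M\to(0,\infty)$ such that each $x\in M$ admits a linear
isomorphism $\upsilon:\C^m\to T_xM$ with $\upsilon^*\om=\om'$ and
$\upsilon^*\Om=\psi(x)^m\Om'$. The form $\Re\Om$ is a calibration
for $\psi^2g$. Submanifolds and integral currents calibrated by it
are called {\it special Lagrangian}, and likewise in $\C^m$ with
$\Re\Om'$. An $m$-dimensional submanifold is SL for some orientation
exactly when $\om$ and $\Im\Om$ vanish on it.
\end{dfn}

Fix $M$, $x$ and $\upsilon$ as above, and a Darboux chart
$\Up:B_R\to M$ on a ball about $0\in\C^m$, with $\Up(0)=x$,
$\d\Up\vert_0=\upsilon$ and $\Up^*\om=\om'$. Then
\begin{equation}
\psi(x)^{-m}\Up^*\Om-\Om'=O(|z|)\quad\text{as $z\to 0$.}
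\label{chart}
\end{equation}
Fix also an SL cone $C$ in $\C^m$ whose link
$\Si=C\cap{\cal S}^{2m-1}$ is a compact nonsingular
$(m-1)$-manifold, possibly disconnected. We identify
$C\setminus\{0\}$ with $\Si\times(0,\infty)$ by
$\iota(\si,r)=r\si$. The normal bundle $N$ of $\Si$ in
${\cal S}^{2m-1}$ has fibres $N_\si=J(T_\si C)$. So each section of
$N$ may be written $J(f\si+a^\sharp)$ for a function $f$ and a
1-form $a$ on $\Si$, and we denote this section by $(f,a)$.

\subsection{Conical singularities and Jacobi integrability}
\label{s22}

Let $\Delta=\d^*\d$ be the Laplacian on functions on $\Si$, and set
\[
\D=\{\alpha\in\R:\alpha(\alpha+m-2)\text{ is an eigenvalue of }
\Delta\}.
\]
This set is closed, discrete and unbounded above. Define $b>0$ by
$2+b=\min\bigl(\D\cap(2,\infty)\bigr)$.

\begin{dfn}
Call $\mu$ an {\it admissible rate} if $\mu\in(2,3)$ and
$(2,\mu]\cap\D=\emptyset$, that is, if $0<\mu-2<\min(1,b)$. A
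singular SL $m$-fold $X$ in $M$ has a {\it conical singularity} at
$x$, with cone $C$ and admissible rate $\mu$, if there is a smooth
map $\phi:\Si\times(0,R')\to B_R$ such that $\Up\circ\phi$ is a
diffeomorphism onto a punctured open neighbourhood of $x$ in $X$,
and
\begin{equation}
|\na^k(\phi-\iota)|=O(r^{\mu-1-k})\quad\text{as $r\to 0$}
\label{rate}
\end{equation}
for $k=0,1$, in the cone metric $\iota^*g'$. A {\it compact SL
$m$-fold with conical singularities} is a compact $X$ having
finitely many singular points, each of this kind.
\label{conical}
\end{dfn}

\begin{dfn}
The {\it special Lagrangian Jacobi fields} of $\Si$ are the
restrictions to $\Si$ of the normal fields $J\na(r^2v)$ on $C$, for
$v\in C^\infty(\Si)$ with $\Delta v=2mv$. They form the
finite-dimensional space
\[
K=\{(2v,\d v):\Delta v=2mv\}\subset C^\infty(N).
\]
We call $C$ {\it Jacobi integrable} if every element of $K$ is the
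initial velocity of a smooth 1-parameter family $\Si_s$ of links of
SL cones, with $\Si_0=\Si$.
\end{dfn}

\section{Graphs over special Lagrangian cones}
\label{s3}

From now on $t=-\log r$, and a dot means $\partial/\partial t$.
We write $\an{\,,\,}$ and $\nm{\,.\,}$ for the $L^2$ inner product
and norm on $\Si$. On sections of $N$, $\na$ is the Levi-Civita
connection of $\Si$ acting on $(f,a)$, and $C^k$ norms on
$\Si\times\R$ use the product metric. The symbol $\ls$ means $\le$
up to a factor depending only on $C$, $M$ and~$\Up$.

\subsection{Normal graphs and Allard's theorem}
\label{s31}

Choose $\zeta\in(0,1)$ so small that $(\si,r,n)\mapsto r(\si+n)$ is
an embedding on $\{n\in N_\si,\ |n|<\zeta\}$, and that $r(\si+n)$
then has distance $r|n|$ from $C$. If $I$ is an interval and $u$ is
a section of $N$ over $\Si\times I$ with $|u|<\zeta$, the
{\it graph} of $u$ is the image of
\[
\phi_u(\si,r)=r\bigl(\si+u(\si,-\log r)\bigr).
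\]

Let $T$ be an SL integral current in $M$, with $x$ in its interior
$T^\circ=\supp T\setminus\supp\partial T$. Let $T^0$ be the part of
$T$ in $\Up(B_R)$, carried to $\C^m$ by $\Up^{-1}$, and let $T^t$
be its image under multiplication by $e^t$. The {\it tangent cones}
of $T$ at $x$, viewed in $\C^m$ by means of $\upsilon$, are the weak
limits of sequences $T^{t_j}$ with $t_j\to\infty$. As a current, $C$
will always have multiplicity one.

\begin{dfn}
We say that $T$ is {\it graphical at time} $t$ if there is a smooth
section $u$ over $\Si\times[t-2,t+2]$, with $|u|<\zeta$, such that
in the annulus $e^{-t-1}<|z|<e^{1-t}$ the current $T^0$ is the graph
of $u$ with multiplicity one.
\end{dfn}

In this case, for $|\tau-t|<\frac12$ the vector $u(\si,\tau)$ is the
only $n\in N_\si$ with $|n|<\zeta$ and
$e^{-\tau}(\si+n)\in\supp T^0$. Hence if $T$ is graphical at all
times in an interval, these sections fit together into one section
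over that interval.

We quote two classical facts, which apply because $T$ minimizes
volume for $\psi^2g$. Part (a) comes from the monotonicity formula
and the compactness theorem \cite[5.4.3]{Fede},
\cite[Th.~II.5.15]{HaLa}, \cite[\S\S 34--35]{Simo2}. Part (b) is
Allard's theorem \cite[\S 8]{Alla1}, \cite[\S 24]{Simo2}, followed
by interior regularity for the minimal surface system \cite{Morr}.

\begin{thm}
Let $T$ be as above, and let $t_j\to\infty$.
\begin{itemize}
\item[\rm(a)] Some subsequence of $T^{t_j}$ converges weakly to a
dilation-invariant SL locally integral current in $\C^m$.
\item[\rm(b)] If $T^{t_j}\to C$, then the convergence is smooth and
single-sheeted on compact subsets of $\C^m\setminus\{0\}$. In
particular $T$ is graphical at time $t_j$ for large $j$, with
sections tending to zero in $C^k(\Si\times[t_j-2,t_j+2])$ for
every~$k$.
\end{itemize}
\label{gmt}
\end{thm}

\subsection{The SL equations as an evolution equation}
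\label{s32}

For a section $u$ over $\Si\times I$, define a $t$-dependent
function $F_0$, 1-form $F_1$ and 2-form $F_2$ on $\Si$ by
\[
\phi_u^*(\Im\Om')=-F_0\,\vol_C,\qquad
\phi_u^*(\om')=r\,\d r\wedge F_1-r^2F_2.
\]
We regard $F(u)=\bigl((F_0,F_1),F_2\bigr)$ as a section of
$N\oplus\La^2T^*\Si$. Define operators on $\Si$ by
\[
P(f,a)=(\d^*a-mf,\ \d f-2a),\qquad
\hat P(f,a)=\bigl(P(f,a),\d a\bigr).
\]

\begin{lem}
We have
\begin{equation}
F(u)=(\dot u,0)+\hat Pu+Q(u,\na u,\dot u),
\label{Feq}
\end{equation}
where $Q$ is a polynomial with no constant or linear terms, whose
coefficients are smooth tensors on $\Si$ independent of $t$. If
$\nm{u}_{C^1}\le 1$ and $\Up$ maps the graph of $u$ to an SL
submanifold of $M$, then $|F(u)|\ls e^{-t}$ for large $t$.
\label{equation}
\end{lem}

\begin{proof}
Let $Y\in T_\si\Si$. The map $\d\phi_u$ takes $\partial_r$ to
$\si+u-\dot u$ and $r^{-1}Y$ to $Y+\partial_Yu$, where $\partial_Y$
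differentiates $u$ as a $\C^m$-valued function. The components of
$F(u)$ are, up to sign, the values of the constant forms $\Im\Om'$
and $\om'$ on these vectors. So $F(u)$ is a polynomial in
$u,\na u,\dot u$ independent of $t$, and $F(0)=0$ as $C$ is SL. The
last assertion follows too, by \eqref{chart} and $\Up^*\om=\om'$.

To find the linear part, put $u=(f,a)$. Then $\phi_u-\iota=JW$,
where $W$ is the vector field on $C$ dual to
$W^\flat=rf\,\d r+r^2a$. On $C$, the contractions of $JW$ with
$\om'$ and $\Im\Om'$ are $-W^\flat$ and $W\lrcorner\,\vol_C$. By
Cartan's formula and $r\partial_r=-\partial_t$, the linear parts of
$\phi_u^*(\om')$ and $\phi_u^*(\Im\Om')$ are therefore
\begin{align*}
-\d W^\flat&=r\,\d r\wedge(\dot a+\d f-2a)-r^2\d a,\\
({\rm div}\,W)\vol_C&=-(\dot f+\d^*a-mf)\vol_C,
\end{align*}
where $\d f$, $\d a$ and $\d^*a$ are taken on $\Si$. This is
\eqref{Feq}.
\end{proof}

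The operator $P$ is not elliptic, but it is easily diagonalized.

\begin{lem}
The operator $P$ is symmetric, and $\ker P=\ker\hat P=K$. If $w$ is
a $C^1$ section of $N$ orthogonal to $K$, then
\begin{equation}
b\an{Pw,w}\le\nm{Pw}^2,\qquad \nm{w}\ls\nm{Pw},\qquad
\nm{\na w}\ls\nm{\hat Pw}.
\label{linear}
\end{equation}
\label{spectrum}
\end{lem}

\begin{proof}
Symmetry is clear. The equation $P(f,a)=0$ says that $a=\frac12\d f$
and $\Delta f=2mf$, and then $\d a=0$. This identifies the kernels.

By Hodge theory, $L^2(N)$ is the orthogonal sum of the following
subspaces. First, the $(0,a)$ with $\d^*a=0$, on which $P=-2$.
Second, the $(f,0)$ with $\d f=0$, on which $P=-m$. Third, the
planes spanned by $(v,0)$ and $(0,\kappa^{-1}\d v)$, where $v$ runs
through an orthonormal basis of eigenfunctions of $\Delta$ with
positive eigenvalues $\kappa^2$. On such a plane $P$ has matrix
$\bigl(\begin{smallmatrix}-m&\kappa\\ \kappa&-2
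\end{smallmatrix}\bigr)$.

So $L^2(N)$ has an orthonormal basis of smooth eigensections of $P$.
For each eigenvalue $\lambda$, the number $(\lambda+2)(\lambda+m)$
is an eigenvalue of $\Delta$, that is, $\lambda+2\in\D$. Thus
$b\lambda\le\lambda^2$, and the nonzero $\lambda$ are bounded away
from zero. Expanding $w$ in this basis gives the first two
inequalities.

For the third, let $w=(f,a)$. Then
$\nm{\d f}+\nm{\d^*a}\ls\nm{Pw}+\nm{w}\ls\nm{Pw}$, and Bochner's
formula gives $\nm{\na a}\ls\nm{\d a}+\nm{\d^*a}+\nm{a}$.
\end{proof}

\subsection{Nearby cones}
\label{s33}

If $v$ is a section of $N$ independent of $t$ then its graph is a
cone, which is SL exactly when
\[
G(v):=F(v)=\hat Pv+Q(v,\na v,0)
\]
vanishes. Let $\Pi$ be the $L^2$ projection onto $K$.

\begin{lem}
There is a real analytic map $c$ from a ball about $0$ in $K$ to
$C^{2,1/2}(N)$ with $\Pi c(\xi)=\xi$, $c(0)=0$ and
$\d c_0(\xi)=\xi$, such that $\nm{G(c(\xi))}\ls\nm{\xi}^2$. If $C$
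is Jacobi integrable, then $G\circ c\equiv 0$.
\label{cones}
\end{lem}

\begin{proof}
The principal part of $\hat P^*\hat P$ is the Hodge Laplacian on
functions and 1-forms. So $\hat P^*\hat P$ is elliptic and
self-adjoint with kernel $K$, and is an isomorphism
$C^{2,1/2}\cap K^\perp\to C^{0,1/2}\cap K^\perp$. Now $\hat P^*G$ is
a continuous polynomial map $C^{2,1/2}\to C^{0,1/2}\cap K^\perp$
with derivative $\hat P^*\hat P$ at 0. By the analytic implicit
function theorem \cite[\S 15]{Deim}, its zeros near 0 are exactly
the points $c(\xi)$, for an analytic $c$ with $\Pi c(\xi)=\xi$,
$c(0)=0$ and $\d c_0(\xi)=\xi$. As $\hat P\xi=0$, the map $G\circ c$
vanishes to second order at 0.

Suppose $C$ is Jacobi integrable and $G\circ c\not\equiv 0$. Let $H$
be the first nonzero homogeneous term in the Taylor series of
$G\circ c$, of degree $p$ say, and pick $\xi\in K$ with
$H(\xi)\ne 0$. Integrability gives a family of SL cones, which for
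small $s$ are the graphs of sections $v_s=s\xi+O(s^2)$. Since
$G(v_s)=0$ we have $v_s=c(\Pi v_s)$, so that
\[
0=G\bigl(c(\Pi v_s)\bigr)=s^pH(\xi)+O(s^{p+1}).
\]
This is a contradiction.
\end{proof}

\section{The asymptotic behaviour near a singular point}
\label{s4}

We first prove the differential inequality, and then use it to find
the rate at which a graph converges to $C$.

\subsection{A differential inequality}
\label{s41}

\begin{dfn}
Let $u$ be a smooth section of $N$ over $\Si\times I$, small enough
that $\xi(t)=\Pi u(t)$ lies in the domain of $c$. Put $w=u-c(\xi)$,
so that $w(t)\perp K$, and define functions of $t$ by
\[
y=\nm{Pw},\qquad q=\an{Pw,w},\qquad h=\nm{F(u)-G(c(\xi))}.
\]
By \eqref{linear} we have
\begin{equation}
bq\le y^2\quad\text{and}\quad |q|\ls y^2.
\label{qy}
\end{equation}
\end{dfn}

If $\nm{u}_{C^1}\le 1$ and the graph of $u$ is SL in $M$, then
Lemmas \ref{equation} and \ref{cones} show that for large $t$
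\begin{equation}
h\ls e^{-t}+\nm{u}^2,\quad\text{and}\quad
h\ls e^{-t}\ \text{ if $C$ is Jacobi integrable.}
\label{hbound}
\end{equation}

\begin{prop}
For each $\theta\in(0,1)$ there are $\ep,\La>0$, independent of $I$,
such that if $\nm{u}_{C^1}\le\ep$ then
\begin{align}
\nm{\dot u+Pw}&\le\tfrac12y+\La h,
\label{speed}\\
\dot q&\le-2\theta y^2+\La h^2.
\label{key}
\end{align}
\label{inequality}
\end{prop}

\begin{proof}
Fix $t$, write $v=c(\xi(t))$, and put
${\cal E}=\nm{(\dot u,0)+\hat Pw}$. Then
$\nm{\dot u+Pw}\le{\cal E}$, and
$\nm{\dot u}+\nm{\hat Pw}\ls y+{\cal E}$. By \eqref{Feq},
\[
(\dot u,0)+\hat Pw=\bigl(F(u)-G(v)\bigr)
-\bigl(Q(u,\na u,\dot u)-Q(v,\na v,0)\bigr).
\]
Since $\nm{v}_{C^1}\ls\nm{\xi}\ls\ep$, and $Q$ vanishes to second
order, the last bracket is pointwise
$\ls\ep(|w|+|\na w|+|\dot u|)$. So \eqref{linear} gives
${\cal E}\ls h+\ep(y+{\cal E})$. For small $\ep$ this implies
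\[
{\cal E}\ls h+\ep y,
\]
and \eqref{speed} follows.

Next, $\dot\xi=\Pi\dot u$, and
$\nm{\d c_\xi(\dot\xi)-\dot\xi}\ls\ep\nm{\dot\xi}\le\ep\nm{\dot u}$.
As $\dot w=\dot u-\d c_\xi(\dot\xi)$, we get
\[
\nm{\dot w+Pw+\dot\xi}\ls{\cal E}+\ep\nm{\dot u}\ls h+\ep y.
\]
Now $P$ is symmetric and $P\dot\xi=0$, so $\dot q=2\an{Pw,\dot w}$
and $\an{Pw,\dot\xi}=0$. Therefore
\[
\dot q+2y^2=2\an{Pw,\dot w+Pw+\dot\xi}\ls yh+\ep y^2.
\]
Taking $\ep$ small and applying Young's inequality to $yh$ proves
\eqref{key}.
\end{proof}

\subsection{Rates of convergence and higher derivatives}
\label{s42}

Let $T$ be an SL integral current with $x\in T^\circ$, and suppose
$T^t\to C$ as $t\to\infty$. By Theorem \ref{gmt}(b), $T$ is
graphical at all large times. So in a punctured neighbourhood of 0,
$T^0$ is the multiplicity one graph of a section $u$ over
$\Si\times(t_0,\infty)$, and $u$ and all its derivatives tend to
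zero as $t\to\infty$.

\begin{prop}
In this situation, assume either that $C$ is Jacobi integrable, or
that $\nm{u}=O(e^{-\nu t})$ for some $\nu>0$. Then for every
$\de\in(0,\min(1,b))$, the section $u$ and each of its derivatives
are $O(e^{-\de t})$. Hence $\phi_u$ satisfies \eqref{rate} for all
admissible $\mu$ and all $k\ge 0$.
\label{decay}
\end{prop}

\begin{proof}
We first show that
\begin{equation}
\text{if $h=O(e^{-\gamma t})$ and $0<\de<\min(\gamma,b)$, then }
\nm{u}=O(e^{-\de t}).
\label{claim}
\end{equation}
Choose $\theta\in(\de/b,1)$. Proposition \ref{inequality} applies
for large $t$. As $q\to 0$ and $\dot q\le\La h^2$, we have
$q(t)\ge-\La\int_t^\infty h^2$, so $e^{2\de t}q$ is bounded below.
By \eqref{qy} and \eqref{key},
\[
\frac{\d}{\d t}\bigl(e^{2\de t}q\bigr)\le
-2(\theta-\de/b)e^{2\de t}y^2+\La e^{2\de t}h^2.
\]
The last term is integrable at infinity. Hence so is
$e^{2\de t}y^2$, and by \eqref{speed} so is
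$e^{2\de t}\nm{\dot u}^2$. Since $u\to 0$, the Cauchy--Schwarz
inequality gives
$\nm{u(t)}\le\int_t^\infty\nm{\dot u}=O(e^{-\de t})$. This proves
\eqref{claim}.

Let $\nu_*\le\infty$ be the supremum of those $\nu$ with
$\nm{u}=O(e^{-\nu t})$. If $C$ is Jacobi integrable, \eqref{hbound}
and \eqref{claim} give $\nu_*\ge\min(1,b)$. Under the other
hypothesis $\nu_*>0$, and they give $\nu_*\ge\min(2\nu_*,1,b)$. So
again $\nu_*\ge\min(1,b)$.

On $\Si\times[t,t+1]$, Sobolev embedding and interpolation yield
\[
\nm{u}_{C^k}\le\La_{k,l}\,\nm{u}_{L^2}^{1-(k+m)/l}\,
\nm{u}_{C^l}^{(k+m)/l}\quad\text{for $l>k+m$,}
\]
with $\La_{k,l}$ independent of $t$. The last factor is bounded as
$t\to\infty$, for each $l$. Given $k$ and $\de<\min(1,b)$, we have
$\de<\nu_*$, so taking $l$ large gives
$\nm{u}_{C^k}=O(e^{-\de t})$.

Finally, the cone metric is $e^{-2t}$ times the product metric, and
their connections differ by a tensor independent of $t$. So if a
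covariant $p$-tensor $S$ and all its derivatives are
$O(e^{-\lambda t})$ in the product metric, then
\begin{equation}
|\na^kS|=O(r^{\lambda-p-k})\quad\text{in the cone metric, for all
$k\ge 0$.}
\label{convert}
\end{equation}
Apply this to the components of $\phi_u-\iota=e^{-t}u$, with $p=0$
and $\lambda=1+\de=\mu-1$.
\end{proof}

Joyce states (A) in terms of a 1-form and its potential as well as
a parametrization, so we recall his notation \cite[\S 4]{Joyc}. Let
$\Phi_C$ be a symplectic embedding into $\C^m$ of a
dilation-invariant neighbourhood of the zero section in
$T^*(\Si\times(0,\infty))$. Here dilation by $s$ acts on covectors
as $s^2$ times the natural action. We suppose that $\Phi_C$ equals
$\iota$ on the zero section, commutes with dilations, and maps the
fibre over $(\si,r)$ into the affine normal plane $r\si+N_\si$. The
distinguished parametrization of \cite[Th.~4.4]{Joyc} has the form
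$\Phi_C\circ\eta$ for a 1-form $\eta$ with $|\eta|=o(r)$. By the
last condition on $\Phi_C$, it is just the normal graph
parametrization~$\phi_u$.

\begin{thm}
Let $X$ be an SL $m$-fold in $M$ having a conical singularity at
$x$, with cone $C$ and some admissible rate. Then near $x$, $X$ is
parametrized by $\Up\circ\phi$ for a normal graph $\phi=\phi_u$.
For $\Phi_C$ as above and small $r$, we have $\phi=\Phi_C\circ\eta$
and $\eta=\d A$, where $A=\int_0^r\eta(\partial_r)\,\d r$. For every
admissible $\mu$ and all $k\ge 0$,
\[
|\na^k(\phi-\iota)|=O(r^{\mu-1-k}),\quad
|\na^k\eta|=O(r^{\mu-1-k}),\quad
|\na^kA|=O(r^{\mu-k})
\]
as $r\to 0$, in the cone metric. In particular, $X$ has a conical
singularity at $x$ with every admissible rate.
\label{thmA}
\end{thm}

\begin{proof}
Let $\phi_0,\mu_0$ be the map and rate given by Definition
\ref{conical}. By \eqref{rate}, $\phi_0(\Si\times(0,r))$ has volume
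$O(r^m)$ and $\phi_0(\Si\times\{r\})$ has volume $O(r^{m-1})$. So a
neighbourhood of $x$ in $X$ defines an SL integral current $T$ with
$x\in T^\circ$, and \eqref{rate} shows that $T^t\to C$. Thus $T^0$
is the graph of some $u$ near 0, as above. Also by \eqref{rate},
points $z\in\supp T^0$ lie within $O(|z|^{\mu_0-1})$ of $C$, so
$|u|=O(e^{-(\mu_0-2)t})$. Proposition \ref{decay} now gives the
estimates for $\phi$.

Near the zero section, $\Phi_C$ is a diffeomorphism from each fibre
onto an open subset of the corresponding normal plane. By
equivariance, $\phi=\Phi_C\circ\eta$ with $\eta=e^{-2t}\,\Xi(u)$,
where $\Xi$ is a smooth fibre-preserving map from a neighbourhood of
zero in $N$ to $T^*\Si\oplus\R\,\d t$, independent of $t$, with
$\Xi(0)=0$. So in the product metric, $\eta$ and all its derivatives
are $O(e^{-\mu t})$. The same follows for
$A=-\int_t^\infty\eta(\partial_t)\,\d t$. As $X$ is Lagrangian,
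$\eta$ is closed, and differentiating under the integral gives
$\d A=\eta$. The remaining estimates follow from \eqref{convert}.
\end{proof}

\section{Tangent cones of SL integral currents}
\label{s5}

To deduce (B) from Proposition \ref{decay} we must pass from
convergence along one sequence $t_j$ to convergence as
$t\to\infty$.

\subsection{Graphs over long annuli}
\label{s51}

The next result says that if $C$ is Jacobi integrable, a small SL
graph which is almost conical at both ends is close to the
{\it same} cone at both ends, however long it is.

\begin{prop}
Suppose $C$ is Jacobi integrable. There is $\ep\in(0,\zeta)$ with
the following property. Let $t_1<t_2$ with $t_1$ large, and let $u$
be a smooth section over $\Si\times[t_1,t_2]$ with
$\nm{u}_{C^1}\le\ep$, whose graph is SL in $M$. Then
\begin{equation}
\nm{u(t_2)-u(t_1)}\ls\nm{\dot u(t_1)}+\nm{\dot u(t_2)}+e^{-t_1}.
\label{drifteq}
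\end{equation}
\label{drift}
\end{prop}

\begin{proof}
Use Proposition \ref{inequality} with $\theta=\frac12$, and put
$\hat y=(y^2+e^{-2t})^{1/2}$. As $h\ls e^{-t}$ by \eqref{hbound},
equation \eqref{speed} gives
\begin{equation}
\nm{\dot u}\ls\hat y\ls\nm{\dot u}+e^{-t}.
\label{compare}
\end{equation}
By \eqref{key} and \eqref{qy}, for a large fixed $\La'$ the function
$\hat q=q+\La'e^{-2t}$ satisfies
\[
\frac{\d\hat q}{\d t}\le-\hat y^2\quad\text{and}\quad
|\hat q|\ls\hat y^2.
\]
Thus $\hat q$ is strictly decreasing and has at most one zero. Away
from that zero,
\[
\hat y\ls\frac{\hat y^2}{2|\hat q|^{1/2}}\le
-\frac{\d}{\d t}\bigl({\rm sign}(\hat q)\,|\hat q|^{1/2}\bigr).
\]
The function being differentiated is continuous on $[t_1,t_2]$, so
\[
\int_{t_1}^{t_2}\hat y\,\d t\ls
|\hat q(t_1)|^{1/2}+|\hat q(t_2)|^{1/2}\ls\hat y(t_1)+\hat y(t_2).
\]
Together with \eqref{compare}, this proves \eqref{drifteq}.
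\end{proof}

\subsection{Jacobi integrable tangent cones}
\label{s52}

We come to the main theorem.

\begin{thm}
Let $T$ be an SL integral current in an almost Calabi--Yau $m$-fold
$M$, and let $x\in T^\circ$. Suppose that some tangent cone to $T$
at $x$ is $\upsilon_*(C)$ with multiplicity one, where $C$ is a
Jacobi integrable SL cone with nonsingular link. Then this is the
only tangent cone at $x$, and $T$ has a conical singularity at $x$
with cone $C$ and every admissible rate. All the estimates of
Theorem \ref{thmA} hold.

If $\partial T=0$ and $T$ has such a tangent cone at each of its
singular points, then $T$ is a compact SL $m$-fold with conical
singularities.
\label{thmB}
\end{thm}

\begin{proof}
Choose compactly supported smooth $m$-forms $\chi_1,\chi_2,\ldots$
on $\C^m$ which separate currents, and define the continuous
function
\[
\rho(t)=\sum_{i\ge 1}2^{-i}\min\bigl(1,|T^t(\chi_i)-C(\chi_i)|\bigr).
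\]
By Theorem \ref{gmt}(a), for any sequence $t_j\to\infty$ we have
$\rho(t_j)\to 0$ if and only if $T^{t_j}\to C$. By hypothesis there
are $s_j\to\infty$ with $\rho(s_j)\to 0$. We claim that
$\rho(t)\to 0$ as $t\to\infty$.

Suppose not, and take $\ep$ from Proposition \ref{drift}. For all
sufficiently small $\kappa>0$, the conditions $t\ge 1/\kappa$ and
$\rho(t)\le\kappa$ imply that $T$ is graphical at time $t$, with a
section of $C^2$ norm at most $\ep$ on $\Si\times[t-2,t+2]$.
Otherwise a sequence of counterexamples would contradict Theorem
\ref{gmt}(b). Fix such a $\kappa$ with
$\kappa<\limsup_{t\to\infty}\rho(t)$. For large $j$, let $t_j$ be
the first time after $s_j$ at which $\rho=\kappa$. Then $T$ is
graphical at all times in $[s_j,t_j]$, and the resulting section $u$
satisfies \eqref{drifteq} on this interval.

At the first endpoint, $\nm{u(s_j)}+\nm{\dot u(s_j)}\to 0$ by
Theorem \ref{gmt}(b). At the second, pass to a subsequence such that
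$T^{t_j}$ converges to a cone $C^*$, by Theorem \ref{gmt}(a), and
the translates $u(\,\cdot\,,t_j+\cdot\,)$ converge in
$C^1(\Si\times[-2,2])$ to some $v$, by the Arzel\`a--Ascoli theorem.
In the annulus $e^{-1}<|z|<e$, the current $C^*$ is the graph of $v$
with multiplicity one. As $C^*$ is dilation-invariant, $v$ is
independent of $t$ for $|t|<\frac12$. Hence
$\nm{\dot u(t_j)}\to 0$.

Now \eqref{drifteq} gives $\nm{u(t_j)}\to 0$, so $v=0$ for
$|t|<\frac12$. Thus the calibrated cones $C^*$ and $C$ agree near
the unit sphere, and are equal. But then $\rho(t_j)\to 0$, whereas
$\rho(t_j)=\kappa$. This proves the claim.

So $T^t\to C$ as $t\to\infty$, and the tangent cone is unique. By
Proposition \ref{decay}, $T$ has a conical singularity at $x$ with
every admissible rate, and Theorem \ref{thmA} applies to it.

For the last part, the singular set of $T$ is closed in the compact
manifold $M$, and we have shown that its points are isolated. So it
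is finite, and consists of conical singularities.
\end{proof}

In the last part, a point counts as regular if $T$ is a smooth
submanifold with multiplicity one near it. If higher multiplicities
are allowed at regular points, the same proof applies to $\supp T$,
and any component of the regular set with higher multiplicity is
compact and nonsingular.

\end{document}
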